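\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremG}{Theorem G}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fp}{\mathfrak p}
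\newcommand{\tmu}{{\tilde\mu}}
\newcommand{\vv}{\langle v\rangle}
\newcommand{\les}{\lesssim}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[A single energy estimate for kinetic closure]
{A Single Energy Estimate for the Kinetic Closure toward Ideal Fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the closure theorem of Bae and Kim for the hard-sphere
Boltzmann equation in the plane, at low Mach number and high Reynolds number.
After a correction of the differentiated unknown, one energy identity controls
the macroscopic and microscopic parts together, with no loss of derivatives or
of powers of the viscosity. Large velocities are controlled by a relaxation
inequality in $L^2$, so that no estimate along characteristics is needed. The
viscosity may be any positive power of the Mach number. Convergence to
renormalized and to Delort solutions of the incompressible Euler equations
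follows.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The fluxes in the conservation laws of a kinetic equation contain moments that
the conserved quantities do not determine. To obtain a fluid equation without an
expansion, one has to show from the dynamics that these moments are negligible.
We consider this question for the hard-sphere Boltzmann equation
\begin{equation}\label{BE}
\e\,\p_tF+v\cdot\nabla_xF=\frac1{\kappa\e}\,\cN(F,F),
\qquad x\in\R^2,\quad v\in\R^3,\quad \kappa=\e^q,
\end{equation}
in which $\e$ is the Mach number and $\kappa$ is the size of the viscosity.
Write the density, bulk velocity and temperature of $F$ as $e^{\e\rho}$,
$\e(u,u_3)$ and $e^{\e\theta}$, with $u\in\R^2$. If $M$ is the Maxwellian with
these parameters, then
\begin{equation}\label{decomp}
F=M+\e g,\qquad \int_{\R^3}(1,v,|v|^2)\,g\,dv=0 .
\end{equation}
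The undetermined moments enter the fluid equations at the size of
$\e^{-1}g=\e^{-2}(F-M)$. When this quantity tends to zero, $u$ and the entropic
fluctuation $\fs=\frac32\theta-\rho$ should approach a solution of
\begin{equation}\label{Euler}
\p_tu^E+u^E\cdot\nabla u^E+\nabla p^E=0,\qquad \dv u^E=0,\qquad
\p_t\fs^E+u^E\cdot\nabla\fs^E=0 .
\end{equation}

\subsection*{A. Main Results}
Our purpose is to give a simpler proof of the following theorem of Bae and Kim
\cite[Theorem G and Section 6]{BK}. Here $\omega=\nabla^\perp\cdot u$ is the
kinetic vorticity.

\begin{theoremG}[Informal statement of Theorem \ref{T.main}]
Let the initial data be ill-prepared, possibly of infinite energy, with
high-order energy of size at most $\ln\ln\ln(1/\e)$. Then the solution exists up
to a time $T_\e\to\infty$. Its energy and dissipation are bounded by the initial
energy times a triple exponential of $(1+\|\omega_0\|_{L^\infty})t$, its
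acoustic part disperses, and $\e^{-2}(F-M)$ tends to zero at the rate
$\kappa^{1/2}\e^{-o(1)}$ in a Maxwellian-weighted Sobolev norm.
\end{theoremG}

We prove both forms in which the result appears in \cite{BK}: the a priori
estimates under a bootstrap assumption, and the statement in terms of the data.
The norms and the number of derivatives are the same. Two hypotheses are
removed, namely the restriction $q<2$ and the $L^\infty_{x,v}$ bound on the
data. Our growth function is the one that the estimates of \cite{BK} produce.
The abbreviated formula printed there follows from ours if the constants may
depend on $\|\omega_0\|_{H^2}$, and it is false if they are independent of the
data (Remark \ref{R.Psi}).

In Section \ref{S.conv} we deduce convergence to renormalized solutions for
$L^1\cap L^p$ vorticity and to Delort solutions for nonnegative measure
vorticity (Theorems P and R in the introduction of \cite{BK}). In the latter
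case we obtain weak convergence of $\fs$, and we do not claim the strong
convergence stated in the body of \cite{BK}. We do not revisit the rates for
more regular limits or the three-dimensional local theory.

\subsection*{B. Relation to Previous Work}

\subsubsection*{B.1. The incompressible Euler limit}
Earlier derivations use the relative entropy \cite{SR} or a Hilbert expansion.
By the second method, applied to regularized Euler flows, Kim and La \cite{KL}
reached unbounded vorticity. The expansion-free theorem is due to Bae and Kim
\cite{BK}; see \cite{BCK} for later work on axisymmetric flows and long-range
collisions. From \cite{BK} we take the logarithmic variables, the functionals,
and the plan of bounding the macroscopic gradient through the acoustic,
vortical and entropic variables. No result of that paper is used.

\subsubsection*{B.2. Energy methods near a local Maxwellian}
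The decomposition \eqref{decomp} and the joint use of a local and a global
Maxwellian weight come from \cite{LYY,LYYZ}. A small change of Gaussian weight
is also treated perturbatively in \cite{GD}. Splitting off large velocities to
handle the cubic growth caused by the local weight goes back to \cite{Ca,GJJ}.
In \cite{BK}, as in the compressible limit \cite{DYY}, the highest derivatives
are estimated at a weaker scale than the others. Our way of differentiating the
equation is modelled on the usual one for symmetric hyperbolic systems
\cite{KM}, and we borrow the name ``good unknown'' from Alinhac \cite{Al}.

\subsubsection*{B.3. The fluid estimates}
For slightly compressible planar flows with slowly degenerating data, the
combination of Strichartz estimates with the transport of vorticity appears in
\cite{DH,Ha}. The logarithmic estimate is that of Beale, Kato and Majda
\cite{BKM}. Section \ref{S.macro} contains no new idea.

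\subsection*{C. One Energy Identity: Difficulties and Key Ideas}

\subsubsection*{C.1. The good unknown}
Let $W=(\rho,u,u_3,\theta)$ and write $M=\cM(\e W)$. The derivative $\p^\alpha M$
is not tangent to the manifold of Maxwellians when $|\alpha|\ge2$. The collision
operator acts on its normal part, so an estimate of $\p^\alpha F$ loses a power
of $\kappa$. Separate estimates of $W$ and $g$ lose a derivative instead. The
proof in \cite{BK} carries out all three estimates and combines them through a
cancellation between Burnett terms. We estimate only
\[
h_\alpha=\cM'(\e W)\,\p^\alpha W+\p^\alpha g .
\]
Its microscopic part is exactly $\p^\alpha g$, so no power of $\kappa$ is lost.
It differs from $\e^{-1}\p^\alpha F$ by $\e$ times products of lower-order
derivatives, so no derivative is lost. The cancellation found in \cite{BK}
becomes the skew-symmetry of $v\cdot\nabla_x$ and need not be computed.

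\subsubsection*{C.2. Large velocities}
The identity for $h_\alpha$ requires some control of a Gaussian moment of $g$,
but any bound by a power of $1/\e$ is enough. In a norm with a fixed Gaussian
weight, the solution relaxes at the rate $(\e^2\kappa)^{-1}$ up to a multiple of
its five moments. That norm is therefore bounded by its initial value and the
supremum in time of the macroscopic energy. This replaces the two iterated
Duhamel estimates of \cite{BK}.

\section{Preliminaries}

We fix $q>0$ and an integer $N\ge4$, and normalize Boltzmann's constant to one.
For $z\in\R^5$ let $\cM(z)$ be the Maxwellian with density $e^{z_0}$, velocity
$(z_1,z_2,z_3)$ and temperature $e^{z_4}$. Put
\[
\mu=\cM(0),\qquad M=\cM(\e W)=\mu+\e m,\qquad \cT=\p_t+\e^{-1}v\cdot\nabla .
\]
Let $\tmu$ be the centered Maxwellian with density $1$ and temperature $1-c_0$,
where $c_0>0$ is small depending only on $N$. The symbols $\nabla$ and
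$\p^\alpha$ refer to $x$ (see Remark \ref{R.time} for time derivatives), and
$\|\cdot\|_p$ is the norm of $L^p(\R^2)$.

To allow infinite energy we fix a radial eddy $\bar u$, that is, the
Biot--Savart field of a radial function in $C_c^\infty(\R^2)$
\cite[Chapter 3]{MB}. It is a steady Euler flow, $\bar u\in L^4\cap L^\infty$,
and $\nabla\bar u\in H^k$ for all $k$. For finite energy $\bar u=0$. We set
$\bar W=(0,\bar u,0,0)$.

Constants may depend on $N,q,c_0,\bar u$ and the constants in the hypotheses,
but not otherwise on the solution, and not on $\e$ or $t$. The parameter $\e$ is
always small in terms of these quantities.

\subsection{The collision operator}
The operator $\cN$ is the symmetric bilinear form with
\[
\cN(F,F)=\int_{\R^3}\!\int_{\mathbb S^2_+}|(v-v_*)\cdot n|\,(F'F_*'-FF_*)\,dn\,dv_*
=\cN^+(F,F)-\nu[F]F .
\]
A function of $v$ is \emph{microscopic} if its moments against $1,v,|v|^2$
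vanish. For a Maxwellian $\mathsf M$ let
\[
\langle\phi,\psi\rangle_{\mathsf M}=\int\frac{\phi\psi}{\mathsf M}\,dv,\qquad
|\phi|_{\mathsf M}^2=\langle\phi,\phi\rangle_{\mathsf M},\qquad
|\phi|_{\mathsf M,\nu}=|\vv^{1/2}\phi|_{\mathsf M}.
\]
The symbols $(\cdot,\cdot)_{\mathsf M}$, $\|\cdot\|_{\mathsf M}$ and
$\|\cdot\|_{\mathsf M,\nu}$ include integration in $x$. We use the following
classical facts; see \cite[Chapter 7]{CIP} and, for \eqref{bil}, \cite{GPS}.

\begin{lemma}\label{L.classical}
The function $\cN(\phi,\psi)$ is microscopic, and $\cN(\mathsf M,\mathsf M)=0$.
Uniformly for Maxwellians $\mathsf M$ with parameters in a fixed neighborhood of
those of $\mu$,
\begin{align}
-2\langle\cN(\mathsf M,\phi),\phi\rangle_{\mathsf M}
&\ge c|\phi|_{\mathsf M,\nu}^2-C\Big|\int(1,v,|v|^2)\phi\,dv\Big|^2,\label{coer}\\
|\vv^{-1/2}\cN(\phi,\psi)|_{\mathsf M}
&\les|\phi|_{\mathsf M}|\psi|_{\mathsf M,\nu}+|\phi|_{\mathsf M,\nu}|\psi|_{\mathsf M}.
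\label{bil}
\end{align}
The bound \eqref{bil} also holds for $\cN^+$. Moreover
$\nu[\mathsf M]\simeq\vv$, and the operators $\cN^+(\mathsf M,\cdot)$ and
$2\cN(\mathsf M,\cdot)+\nu[\mathsf M]$ are bounded for $|\cdot|_{\mathsf M}$.
\end{lemma}

\subsection{Energy and dissipation}
Let $\kappa_\alpha=\kappa^{(|\alpha|-N)_+}$. Put $W^{(0)}=W-\bar W$, and
$W^{(\alpha)}=\p^\alpha W$ for $\alpha\neq0$.

\begin{definition}
For $k\le N+1$ we set
\begin{gather*}
\cE_G^k=\sum_{|\alpha|\le k}\kappa_\alpha\|\p^\alpha g\|_M^2,\qquad
\cD_\alpha=\frac{\kappa_\alpha}{\e^2\kappa}\|\p^\alpha g\|_{M,\nu}^2,\qquad
\cD_G^k=\sum_{|\alpha|\le k}\cD_\alpha,\\
\cE=\sum_{|\alpha|\le N+1}\kappa_\alpha\|W^{(\alpha)}\|_2^2+\cE_G^{N+1},\qquad
\cD=\cD_G^{N+1}.
\end{gather*}
Let $\mathbf P$ be the $\langle\cdot,\cdot\rangle_M$-orthogonal projection onto
the span of $(1,v,|v|^2)M$. The functionals $\cE_{tot},\cD_{tot}$ of \cite{BK}
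are obtained from $\cE,\cD$ by replacing $\p^\alpha g$ with
$\e^{-1}(I-\mathbf P)\p^\alpha F$ when $|\alpha|=N+1$. (We write $\vv$ for the
collision frequency used there, to which it is comparable.)
\end{definition}

\subsection{The hypotheses}

\begin{definition}
A family of data $F_0\ge0$ is \emph{admissible} if
\begin{equation}\label{ABC}
\sum_{|\alpha|\le N+1}\kappa_\alpha\Big(\|W_0^{(\alpha)}\|_2^2
+\|\p^\alpha g_0\|_\tmu^2\Big)\les\ell_\e:=\ln\ln\ln(1/\e).
\end{equation}
It satisfies the \emph{modulated entropy bound} if
\begin{equation}\label{ME}
\|W_0-\bar W\|_2+\|g_0\|_\tmu\les1 .
\end{equation}
\end{definition}

Condition \eqref{ABC} is the $L^2$ half of the admissible blow-up condition of
\cite{BK}. Both conditions are preserved when $c_0$ is decreased.

\begin{assumption}[Bootstrap]\label{A.boot}
Let $\delta=\min(1,q)/100$ and let $K>0$ be any fixed number. The solution
satisfies, for $0\le t\le T$,
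\begin{gather}
\cE(t)+\int_0^t\cD\le\e^{-\delta},\tag{B1}\label{B1}\\
\sup_{y\in\R^2}\sum_{|\alpha|\le N+1}\int_{|x-y|<1}|\p^\alpha g|_\tmu^2\,dx
\le\e^{-K}.\tag{B2}\label{B2}
\end{gather}
\end{assumption}

This is implied by the bootstrap assumption of \cite{BK}; see Remark
\ref{R.boot}.

\subsection{The moment system}
Let $Y=\int(v\otimes v,\frac12|v|^2v)\,g\,dv$ and $Z=(W,Y)$. The letter $b$
stands for any smooth coefficient defined near $0\in\R^5$. With
$D_t=\p_t+u\cdot\nabla$ and $\fp=\rho+\theta$, the five conservation laws of
\eqref{BE} are the compressible Euler equations with a source that is linear in
$\nabla Y$:
\begin{equation}\label{mom}
\begin{aligned}
D_t\rho+\e^{-1}\dv u&=0,&
D_tu+\e^{-1}e^{\e\theta}\nabla\fp&=\e^{-1}b(\e W)\nabla Y,\\
\tfrac32D_t\theta+\e^{-1}\dv u&=\e^{-1}b(\e W)\nabla Y,\quad&
D_tu_3&=\e^{-1}b(\e W)\nabla Y .
\end{aligned}
\end{equation}
In particular,
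\begin{equation}\label{TW}
\e\cT W=b(\e W)\nabla Z+v\cdot\nabla W .
\end{equation}
An integration by parts gives
$\|\nabla\bar u\|_2^2\le\|\nabla\bar u\|_2\|\nabla u\|_2
+\|\Delta\bar u\|_2\|u-\bar u\|_2$. Thus $\cE\gtrsim1$ if $\bar u\ne0$, and in
all cases every finite norm of $\bar u$ is $\les\min(1,\cE^{1/2})$. The Sobolev
and Cauchy--Schwarz inequalities now give, under \eqref{B1},
\begin{equation}\label{basic}
\|W\|_{L^4\cap L^\infty}+\|\nabla Z\|_\infty
+\sum_{1\le|\alpha|\le N+1}\kappa_\alpha^{1/2}\|\p^\alpha Z\|_2\les\cE^{1/2},
\qquad \|Y\|_{H^N}\les\e\sqrt{\kappa\cD}.
\end{equation}
We use without comment that $\e\cE^{1/2}\le\e^{1-\delta/2}$ is small.

\section{The energy estimate}\label{S.energy}

For $|\alpha|\le N+1$ define the good unknown and its energy by
\[
h_\alpha=\cM'(\e W)W^{(\alpha)}+\p^\alpha g,\qquad
\cH=\sum_{|\alpha|\le N+1}\kappa_\alpha\|h_\alpha\|_M^2 .
\]
The first term of $h_\alpha$ lies in the range of $\mathbf P$, and its
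$|\cdot|_M$ norm is comparable to $|W^{(\alpha)}|$. The second term is
microscopic, by differentiation of \eqref{decomp}. The two are orthogonal, so
$\cH\simeq\cE$.

\begin{proposition}\label{P.energy}
Under Assumption \ref{A.boot},
\begin{align}
\frac d{dt}\cH+c\cD&\le C\big(1+\|\nabla W\|_\infty\big)\cH,\label{energy}\\
\frac d{dt}\cE_G^k+c\cD_G^k&\le C(\kappa\cE+\e\cD),\qquad 0\le k\le N-1.
\label{low}
\end{align}
\end{proposition}

Define $R_\alpha$ by $\p^\alpha m=\cM'(\e W)W^{(\alpha)}+\e R_\alpha$, so that
$h_\alpha=\p^\alpha(m+g)-\e R_\alpha$. Since
$\cN(F,F)=\cN(F,F)-\cN(M,M)=\e\cN(M+F,g)$, equation \eqref{BE} gives
\begin{equation}\label{heq}
\cT h_\alpha=\frac1{\e^2\kappa}\p^\alpha\cN(M+F,g)-\e\cT R_\alpha .
\end{equation}
Three lemmas treat the remainder, the weight and the collision term.

\subsection{Derivatives of the Maxwellian}

\begin{lemma}\label{L.M}
Assume \eqref{B1}. For $1\le|\alpha|\le N+1$,
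\begin{gather}
\|R_\alpha\|_{M,\nu}\les\|\nabla W\|_\infty\|\nabla W\|_{H^{N-1}},\qquad
\kappa_\alpha^{1/2}\big(\|\p^\alpha m\|_{M,\nu}+\|\p^\alpha m\|_\tmu\big)
\les\cE^{1/2},\label{M1}\\
\sup_x|\p^\alpha m|_{M,\nu}\les\cE^{1/2}\quad\text{if }|\alpha|\le N-2 .
\label{M2}
\end{gather}
Moreover,
\begin{gather}
|\cT M|\les|\nabla Z|\vv^3M,\qquad
\|\p^\alpha\cT M\|_M\les\cE^{1/2}\quad(0\le|\alpha|\le N-1),\label{M3}\\
\kappa_\alpha|(\e\cT R_\alpha,h_\alpha)_M|\les
(1+\|\nabla Z\|_\infty)\cE+\sqrt{\kappa\cE\cD}\quad(0\le|\alpha|\le N+1).
\label{M4}
\end{gather}
\end{lemma}

\begin{proof}
A \emph{term of type $(j,n)$} is a product
$\varpi(\e W,v)\,M\,\p^{\beta_1}Z\cdots\p^{\beta_j}Z$ of components, in which
$\varpi$ is a polynomial in $v$ with smooth coefficients, every $\beta_i\ne0$,
and $\sum|\beta_i|=n$. By the H\"older and Gagliardo--Nirenberg inequalities for
$\nabla Z$, its $\|\cdot\|_{M,\nu}$ and $\|\cdot\|_\tmu$ norms are
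\begin{equation}\label{Moser}
\les\|\nabla Z\|_\infty^{j-1}\|\nabla^{n-j+1}Z\|_2 ,
\end{equation}
with $W$ in place of $Z$ if only $W$ occurs.

Let $\alpha\neq0$. By the chain rule, $R_\alpha$ is a sum of terms in $W$ of type
$(j,|\alpha|)$ with $j\ge2$, each multiplied by $\e^{j-2}$. This gives
\eqref{M1}, and \eqref{M2} follows from $H^2\subset L^\infty$. Next,
$\cT M=\cM'(\e W)\,\e\cT W$. By \eqref{TW} this gives the pointwise bound in
\eqref{M3}. It also shows that $\p^\alpha\cT M$ is a sum of terms of type
$(j,|\alpha|+1)$ with $j\ge1$, multiplied by $\e^{j-1}$, which gives the second
bound.

Apply $\e\cT$ to $R_\alpha$, $\alpha\ne0$, and substitute \eqref{TW}. The total
number of derivatives increases by one. A new factor appears only when a
function of $\e W$ is differentiated, and it then comes with a factor $\e$.
Hence $\e\cT R_\alpha$ is a sum of terms of type $(j,|\alpha|+1)$ with $j\ge2$,
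multiplied by $\e^{j-2}$. Because $j\ge2$, at most $|\alpha|$ derivatives occur
in \eqref{Moser}. Therefore
$\kappa_\alpha^{1/2}\|\e\cT R_\alpha\|_M\les\|\nabla Z\|_\infty\cE^{1/2}$, which
proves \eqref{M4} for $\alpha\ne0$.

For $\alpha=0$, put $\xi_i=v_i-\e u_i$. Since $\cT m=\cM'(\e W)\cT W$,
\begin{align*}
\e\cT R_0&=\e^{-1}\cM'(\e W)(v\cdot\nabla\bar W)-\cM''(\e W)[\e\cT W,W^{(0)}]\\
&=e^{-\e\theta}\sum_{i,j\le2}\big(\e^{-1}\xi_i\xi_j+u_i\xi_j\big)\p_i\bar u_j\,M
-\cM''(\e W)[\e\cT W,W^{(0)}].
\end{align*}
The part containing $\e^{-1}$ is microscopic because $\dv\bar u=0$. Its product
with $h_0$ is thus its product with $g$, which is
$\les\e^{-1}\|\nabla\bar u\|_2\|g\|_M\les\sqrt{\kappa\cE\cD}$. The other two
parts have norms $\les\|u\|_\infty\|\nabla\bar u\|_2\les\cE^{1/2}$ and
$\les\|\nabla Z\|_\infty\cE^{1/2}$.
\end{proof}

\subsection{The local weight}

\begin{lemma}\label{L.weight}
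Under Assumption \ref{A.boot}, for $|\gamma|\le N-2$ and $|\alpha|\le N+1$,
\begin{gather}
\sup_x|\p^\gamma g|_{M,\nu}\les
\min\big(\e^{-1/8}\cE^{1/2},\ \e\sqrt{\kappa\cD}\big)+\kappa,\label{W1}\\
\kappa_\alpha\iint|\nabla Z|\vv^3\frac{|\p^\alpha g|^2}M\,dv\,dx
\les\e\cD+\kappa\cE.\label{W2}
\end{gather}
\end{lemma}

\begin{proof}
Let $\chi$ be the indicator function of $\{|v|\le\e^{-1/4}\}$. We have
$|\ln(M/\mu)|\les\e^{1-\delta/2}\vv^2$. Hence $M\simeq\mu$ on the support of
$\chi$, and $\tmu/M\les e^{-c_0|v|^2/4}$ for all $v$. By the second fact,
\[
\tau_\alpha(x):=|(1-\chi)\vv^3\p^\alpha g|_M\le\e^K\kappa\,|\p^\alpha g|_\tmu .
\]
By \eqref{B2}, the $L^2$ norm of $\tau_\alpha$ on any unit disc is at most
$\kappa$. By \eqref{B2} and the Sobolev inequality on unit discs,
$\|\tau_\gamma\|_\infty\les\kappa$.

The weight $\mu$ does not depend on $x$, so the Sobolev inequality gives
\[
\sup_x|\chi\p^\gamma g|_{M,\nu}\les\sum_{|\beta|\le N}\|\chi\p^\beta g\|_{\mu,\nu}
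\les\min\big(\e^{-1/8}\cE^{1/2},\ \e\sqrt{\kappa\cD}\big).
\]
This proves \eqref{W1}. In \eqref{W2}, the support of $\chi$ contributes
$\les\e^{-3/4}\|\nabla Z\|_\infty\,\e^2\kappa\cD\les\e\cD$. The rest contributes
at most $\kappa_\alpha\||\nabla Z|\tau_\alpha\|_2\|\p^\alpha g\|_M$. Covering the
plane by unit discs with bounded overlap, we get
$\||\nabla Z|\tau_\alpha\|_2\les\kappa\|\nabla Z\|_{H^2}\les\kappa\cE^{1/2}$.
\end{proof}

\subsection{Coercivity}

\begin{lemma}\label{L.coll}
Under Assumption \ref{A.boot}, for $|\alpha|\le N+1$,
\[
\frac{\kappa_\alpha}{\e^2\kappa}\big(\p^\alpha\cN(M+F,g),\p^\alpha g\big)_M
\le-c\cD_\alpha+C(\e\cD+\kappa\cE).
\]
\end{lemma}

\begin{proof}
By the Leibniz rule, $\p^\alpha\cN(M+F,g)$ is $2\cN(M,\p^\alpha g)$ plus a linear
combination of terms $\e\cN(\phi,\p^\gamma g)$. Here $\beta+\gamma=\alpha$, and
either $\phi=\p^\beta g$, or $\phi=\p^\beta m$ with $\beta\ne0$. By \eqref{coer}
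the first term contributes at most $-c\cD_\alpha$. We claim that
\begin{equation}\label{prod}
\kappa_\alpha^{1/2}\big\||\phi|_{M,\nu}|\p^\gamma g|_{M,\nu}\big\|_2
\les\e^{3/4}\sqrt{\kappa\cD}+\kappa\cE^{1/2}.
\end{equation}
If $|\beta|\le N-2$, then $\sup_x|\phi|_{M,\nu}\les\e^{-1/4}$ by \eqref{M2} or
\eqref{W1}, while
$\kappa_\alpha^{1/2}\|\p^\gamma g\|_{M,\nu}\le\e\sqrt{\kappa\cD}$. Otherwise
$|\gamma|\le2\le N-2$. If $\phi=\p^\beta g$ we exchange the two factors. If
$\phi=\p^\beta m$, then \eqref{M1} and \eqref{W1} give the bound
$\cE^{1/2}(\e\sqrt{\kappa\cD}+\kappa)$. This proves \eqref{prod}.

By \eqref{bil}, each remaining term contributes at most
\[
\frac C{\e\kappa}\big(\e^{3/4}\sqrt{\kappa\cD}+\kappa\cE^{1/2}\big)\,
\e\sqrt{\kappa\cD_\alpha}
=C\big(\e^{3/4}\cD^{1/2}+\sqrt{\kappa\cE}\big)\cD_\alpha^{1/2},
\]
and Young's inequality finishes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P.energy}}]
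For $\phi=h_\alpha$, and for $\phi=\p^\alpha g$ with $|\alpha|\le N-1$, we have
\begin{equation}\label{identity}
\frac d{dt}\|\phi\|_M^2=2(\cT\phi,\phi)_M-\iint\frac{\cT M}{M^2}\,\phi^2\,dv\,dx .
\end{equation}
No extra regularity is needed here. The proofs above show that
$\psi=\phi/\sqrt M$ has $\vv^{1/2}\psi$ and $\vv^{-1/2}\cT\psi$ in $L^2_{t,x,v}$,
so \eqref{identity} follows by truncating $\psi$ in $v$ and mollifying it in
$(t,x)$.

Take $\phi=h_\alpha$ and use \eqref{heq}. The collision term is microscopic, so
its product with $h_\alpha$ is the quantity in Lemma \ref{L.coll}. The remainder
is bounded by \eqref{M4}. By \eqref{M3} and \eqref{W2}, $\kappa_\alpha$ times the
last term of \eqref{identity} is
$\les\|\nabla Z\|_\infty\cE+\e\cD+\kappa\cE$. Summing with the weights
$\kappa_\alpha$, we obtain
\[
\frac d{dt}\cH+c\cD\les(1+\|\nabla Z\|_\infty)\cE+\sqrt{\kappa\cE\cD}+\e\cD .
\]
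By \eqref{basic}, $\|\nabla Y\|_\infty\cE\les\e\cE\sqrt{\kappa\cD}
\les\sqrt{\kappa\cE\cD}$. Young's inequality now gives \eqref{energy}.

For \eqref{low} take $\phi=\p^\alpha g$ with $|\alpha|\le k$. It solves
\[
\cT\p^\alpha g=(\e^2\kappa)^{-1}\p^\alpha\cN(M+F,g)-\e^{-1}\p^\alpha\cT M .
\]
By \eqref{M3} the last term contributes $\les\sqrt{\kappa\cE\cD_\alpha}$. We
conclude by Lemma \ref{L.coll}, \eqref{W2} and Young's inequality.
\end{proof}

\section{Macroscopic estimate}\label{S.macro}

This section bounds the coefficient in \eqref{energy}. Let $\PP$ be the Leray
projection, with the convention $\PP\bar u=\bar u$, and let $\PP^\perp=I-\PP$.
Put
\[
a=(\fp,\PP^\perp u),\qquad w=\PP u,\qquad S=(\fs,u_3),
\]
so that $|\nabla W|\les|\nabla a|+|\nabla w|+|\nabla S|$. The component $u_3$ is
not considered in \cite{BK}; it behaves like $\fs$.

\subsection{Acoustic dispersion}

\begin{proposition}\label{P.ac}
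Assume \eqref{B1}. If $0\le s<N-1$, $2\le p\le\infty$ and
$\frac2r\le\frac12-\frac1p$, then
\begin{equation}\label{ac}
\|a\|_{L^r(0,t;\dot B^{s+\frac2p-1+\frac1r}_{p,1})}
\le C_{s,p,r}\,\e^{1/r}\Big(\|a(0)\|_{\dot B^s_{2,1}}
+\int_0^t\big(\cE+\sqrt{\kappa\cD}\big)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Expanding the coefficients of \eqref{mom} at $\e W=0$, we find
\[
\p_t\fp+\frac5{3\e}\dv\PP^\perp u=\Phi_1,\qquad
\p_t\PP^\perp u+\frac1\e\nabla\fp=\PP^\perp\Phi_2 ,
\]
where $\Phi=b(\e W)[W,\nabla Z]+\e^{-1}B\nabla Y$, the bracket is bilinear, and
$B$ is constant. By \eqref{basic} the first part of $\Phi$ is $\les\cE$ in
$L^{4/3}\cap H^{N-1}$, and this space embeds in $\dot B^s_{2,1}$ by Bernstein's
inequality. Also $\|\nabla Y\|_{\dot B^s_{2,1}}\les\|Y\|_{H^N}$. Hence
$\|\Phi\|_{\dot B^s_{2,1}}\les\cE+\sqrt{\kappa\cD}$.

The propagator of the system is a combination of
$e^{\pm it\sqrt{5/3}|D|/\e}$ with bounded Fourier multipliers. For the stated
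exponents, the Strichartz estimate in the plane \cite[Chapter 8]{BCD} reads
\[
\|e^{\pm it|D|/\e}\dot\Delta_j\phi\|_{L^r(\R;L^p)}
\les\e^{1/r}2^{j(1-\frac2p-\frac1r)}\|\dot\Delta_j\phi\|_2 .
\]
Apply it in Duhamel's formula and sum over the dyadic blocks.
\end{proof}

\subsection{Kinetic vorticity}

\begin{definition}\label{D.Psi}
With a large absolute constant $C_*\ge1$, let
\begin{align*}
\Lambda(t)&=C_*\big(1+\|\omega_0\|_\infty\big)\big(1+\ln^+\|\omega_0\|_{H^2}\big)
e^{C_*(1+\|\omega_0\|_\infty)t},\\
\Psi(t)&=1+t\Big[\Lambda(t)+\big(1+\|\nabla S_0\|_\infty\big)e^{t\Lambda(t)}\Big]^2 .
\end{align*}
\end{definition}

\begin{proposition}\label{P.lip}
Under \eqref{B1}, $\displaystyle\int_0^t\big(1+\|\nabla W\|_\infty^2\big)\les\Psi(t)$
for $0\le t\le T$.
\end{proposition}

\begin{proof}
If $t\ge\ln(1/\e)$, then $\Psi(t)\ge t\e^{-2}$ and \eqref{basic} suffices. Let
$t\le\ln(1/\e)$.

\emph{Step 1: a forced Euler system.} From \eqref{mom} and
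$u\cdot\nabla u=\nabla\frac{|u|^2}2+\omega u^\perp$ we get
\begin{equation}\label{forced}
\p_tw+\PP(w\cdot\nabla w)=\PP\Pi,\qquad
\p_t\omega+w\cdot\nabla\omega=\Pi_\omega,\qquad
\p_tS+w\cdot\nabla S=\Pi_S,
\end{equation}
where
\begin{align*}
\Pi&=-\omega(\PP^\perp u)^\perp-\e^{-1}(e^{\e\theta}-1)\nabla\fp
+\e^{-1}b(\e W)\nabla Y,\\
\Pi_\omega&=-\dv(\omega\PP^\perp u)-e^{\e\theta}\nabla^\perp\theta\cdot\nabla\fp
+\e^{-1}\nabla^\perp\cdot\big(b(\e W)\nabla Y\big),\\
\Pi_S&=-\PP^\perp u\cdot\nabla S+\e^{-1}b(\e W)\nabla Y .
\end{align*}
Let $\|\phi\|_X=\|\phi\|_2+\|\nabla\phi\|_4$, so that
$H^2\subset X\subset L^\infty$. Since $N\ge4$, \eqref{basic} gives
\[
\zeta:=\|\Pi\|_2+\|\Pi_\omega\|_X+\|\Pi_S\|_{L^2\cap W^{1,\infty}}
\les\|a\|_{W^{2,\infty}}\cE^{1/2}+\sqrt{\kappa\cD}.
\]
Let $A\ge1$ bound the left side of \eqref{B1} on $[0,t]$. We use \eqref{ac} with
$(r,p)=(4,\infty)$ and $s=\frac34,\frac74,\frac{11}4$, and obtain
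\begin{equation}\label{zeta}
\|a\|_{L^4(0,t;W^{2,\infty})}\les\e^{1/4}(1+t)A,\qquad
\int_0^t\zeta\les(\e^{1/4}+\kappa^{1/2})(1+t)^2A^{3/2}.
\end{equation}
With $A=\e^{-\delta}$ it follows that $\int_0^t\zeta\le1$ and
$\int_0^t\|\nabla a\|_\infty^2\le1$.

\emph{Step 2: transport.} Put $V(t)=\int_0^t\|\nabla w\|_\infty$. As $\dv w=0$,
the equations \eqref{forced} give
\[
\|\omega\|_\infty\le\|\omega_0\|_\infty+C,\qquad
\|\omega\|_X\le(1+\|\omega_0\|_X)e^V,\qquad
\|\nabla S\|_\infty\le(1+\|\nabla S_0\|_\infty)e^V .
\]
By Bernstein's inequality,
$\|\dot\Delta_j\nabla w\|_\infty\les
\min(2^j\|\omega\|_2,\|\omega\|_\infty,2^{-j/2}\|\nabla\omega\|_4)$. Summing in
$j$,
\[
\|\nabla w\|_\infty\les(1+\|\omega\|_\infty)\ln(e+\|\omega\|_X)
\les(1+\|\omega_0\|_\infty)\big(1+\ln^+\|\omega_0\|_{H^2}+V\big).
\]
Gr\"onwall's inequality yields
\begin{equation}\label{lip}
\|\nabla w(t)\|_\infty\le\Lambda(t),\qquad
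\|\nabla S(t)\|_\infty\le(1+\|\nabla S_0\|_\infty)e^{t\Lambda(t)},
\end{equation}
and the proposition follows.
\end{proof}

\section{High-order moment estimate in $L^2$}\label{S.tail}

It remains to obtain \eqref{B2} from the data. Let $\HH$ be the Hilbert space
with norm
\[
\|f\|_*^2=\sum_{|\alpha|\le N+1}\kappa_\alpha\|\p^\alpha f\|_\tmu^2,
\]
and let $\HH_\nu$ have the norm $\|f\|_{*,\nu}=\|\vv^{1/2}f\|_*$. Write
\[
F=\mu+\e(\bar f+f),\qquad \bar f=\cM'(0)\bar W=(\bar u_1v_1+\bar u_2v_2)\mu .
\]
We call $F$ a \emph{strong solution} on $[0,T]$ if
$f\in C([0,T];\HH)\cap L^2(0,T;\HH_\nu)$. Since $\cN(\mu,\bar f)=0$, equation
\eqref{BE} reads
\begin{equation}\label{feq}
\e^2\kappa\,\cT f=2\cN(\tmu,f)+\mathcal B(f)+\e\sigma,
\end{equation}
where
\[
\mathcal B(f)=\cN\big(2(\mu-\tmu)+2\e\bar f+\e f,\ f\big),\qquad
\sigma=\cN(\bar f,\bar f)-\kappa\,v\cdot\nabla\bar f .
\]
We have $\|\sigma\|_*\les1$, because $\bar u\otimes\bar u$ and $\nabla\bar u$ lie
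in $H^{N+1}$. Also $|\mu-\tmu|_{\tmu,\nu}\le Cc_0$. In each term of
$\p^\alpha\cN(f,f)$ one factor carries at most $N-2$ derivatives and can be
placed in $L^\infty_x$. Thus \eqref{bil} gives
\begin{equation}\label{Bf}
\|\vv^{-1/2}\mathcal B(f)\|_*\le
C_N\big(c_0+C\e+\e\|f\|_*\big)\|f\|_{*,\nu},
\end{equation}
where $C_N$ depends only on $N$.

\begin{proposition}\label{P.tail}
Let $F$ be a strong solution on $[0,T]$ with \eqref{B1} and
$\|f\|_*^2\le\e^{-\delta}$. Then \eqref{B2} holds with $K=q+1$, and
\begin{equation}\label{tail}
\|f(t)\|_*^2\le\|f(0)\|_*^2+C\Big(1+\sup_{[0,t]}\cE\Big).
\end{equation}
\end{proposition}

\begin{proof}
Taylor's formula gives $|m-\bar f|_\tmu\les|W-\bar W|+\e|W|^2$. Together with
\eqref{basic} and \eqref{M1}, this shows that
\begin{equation}\label{fg}
\|f-g\|_*=\|m-\bar f\|_*\les\cE^{1/2}.
\end{equation}
The left side of \eqref{B2} is therefore at most
$\kappa^{-1}\|g\|_*^2\les\e^{-q-\delta}$.

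Take the inner product of \eqref{feq} with $f$ in $\HH$. The weight is constant
in $(t,x)$, so the transport term disappears. Apply \eqref{coer} with
$\mathsf M=\tmu$, and note that $f$ has the same five moments as $f-g$. Since
$c_0$ and $\e\|f\|_*$ are small, the term \eqref{Bf} is absorbed. We obtain
\[
\e^2\kappa\frac d{dt}\|f\|_*^2+c\|f\|_{*,\nu}^2\le C(1+\cE).
\]
Multiplying by $e^{ct/(\e^2\kappa)}$ and integrating gives \eqref{tail}.
\end{proof}

\section{Uniform global estimate in 2D}

\begin{theorem}\label{T.main}
Let $N\ge4$ and $\kappa=\e^q$ with $q>0$, and let $\e$ be small.

\emph{(a)} Let a solution of \eqref{BE} satisfy Assumption \ref{A.boot} on
$[0,T]$. Then the following hold for $0\le t\le T$.
\begin{itemize}
\item With $\Psi$ as in Definition \ref{D.Psi},
\begin{equation}\label{main1}
\cE(t)+\int_0^t\cD\le Ce^{C\Psi(t)}\cE(0),\qquad
\cE_{tot}(t)+\int_0^t\cD_{tot}\le Ce^{C\Psi(t)}\cE_{tot}(0).
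\end{equation}
\item The acoustic part $(\rho+\theta,\PP^\perp u)$ satisfies \eqref{ac}, in
which $(\cE,\cD)$ may be replaced by $(\cE_{tot},\cD_{tot})$.
\item For $0\le k\le N-1$,
\begin{equation}\label{main3}
\cE_G^k(t)+c\int_0^t\cD_G^k\le\cE_G^k(0)
+C\int_0^t\big(\kappa\cE_{tot}+\e\cE_{tot}^2+\e\cD_{tot}\big).
\end{equation}
\end{itemize}

\emph{(b)} For admissible data there is a unique strong solution $F\ge0$ on
$[0,T_\e]$, where $T_\e=\ell_\e^{1/4}\to\infty$. It satisfies Assumption
\ref{A.boot}, hence all of \emph{(a)}, and $\Psi(T_\e)=o(\ln(1/\e))$. In
particular $\cE+\int_0^t\cD\le\e^{-o(1)}$ on $[0,T_\e]$, and
\begin{equation}\label{main4}
\sum_{|\alpha|\le N}\int_0^{T_\e}
\big\|\e^{-2}\p^\alpha(F-M)\big\|_{M,\nu}^2\,dt\le\kappa\,\e^{-o(1)} .
\end{equation}
If \eqref{ME} holds, the term with $\alpha=0$ is $O(\kappa)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the a priori estimates.} The first inequality in \eqref{main1}
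follows from \eqref{energy}, Gr\"onwall's inequality, Proposition \ref{P.lip}
and $\cH\simeq\cE$. For $|\alpha|=N+1$ we have
\[
\e^{-1}(I-\mathbf P)\p^\alpha F=\p^\alpha g+\e(I-\mathbf P)R_\alpha ,
\]
so the first bound in \eqref{M1} gives
\begin{equation}\label{equiv}
\cE_{tot}\simeq\cE,\qquad
|\cD_{tot}^{1/2}-\cD^{1/2}|\les\|\nabla W\|_\infty\cE^{1/2}\les\cE .
\end{equation}
By Proposition \ref{P.lip},
$\int_0^t\cD_{tot}\les\int_0^t\cD+\Psi(t)\sup_{[0,t]}\cE$. This proves the second
inequality in \eqref{main1}. The other two assertions follow from Proposition
\ref{P.ac}, \eqref{low} and \eqref{equiv}.

\emph{Step 2: the size of the data.} By \eqref{ABC} and \eqref{fg},
$\cE(0)+\|f(0)\|_*^2\les\ell_\e$. The norms of $\omega_0$ and $\nabla S_0$ in
Definition \ref{D.Psi} are thus $\les\ell_\e^{1/2}$. Hence
$\Lambda(T_\e)\le\exp(C\ell_\e^{3/4})$ and
\[
\Psi(T_\e)\le\exp\exp(C\ell_\e^{3/4})=o(\exp\exp\ell_\e)=o(\ln(1/\e)).
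\]

\emph{Step 3: continuation.} Let $T^*$ be the supremum of the times
$T\le T_\e$ for which there is a strong solution on $[0,T]$ with
\[
J(t):=\cE(t)+\int_0^t\cD+\|f(t)\|_*^2\le\e^{-\delta}.
\]
The function $J$ is continuous as long as $\e\|f\|_*$ is small, because $\e W$
is then a smooth function of the five moments of $F$ and
$\tmu/M\les e^{-c_0|v|^2/4}$. By Step 2 and Lemma \ref{L.local}, $T^*>0$. On
$[0,T^*)$, Proposition \ref{P.tail} supplies \eqref{B2}. Then \eqref{main1} and
\eqref{tail} give
\[
J\les e^{C\Psi(T_\e)}\ell_\e=\e^{-o(1)},
\]
which is less than $\frac12\e^{-\delta}$. Lemma \ref{L.local} continues the
solution past $T^*$, and the continuity of $J$ forces $T^*=T_\e$. The same lemma
gives uniqueness and $F\ge0$.

The left side of \eqref{main4} equals $\kappa\int_0^{T_\e}\cD_G^N$. The last
assertion is \eqref{main3} with $k=0$.
\end{proof}

The following remarks match Theorem \ref{T.main} with the formulation in
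\cite[Section 6]{BK}.

\begin{remark}[The bootstrap assumption]\label{R.boot}
In \cite{BK} it is assumed that
$(1+t)(\cE_{tot}+\int_0^t\cD_{tot})\les\e^{-\eta}$ for a small $\eta>0$, and that
$e^{c_1|v|^2}\mu^{-1/2}\p^\alpha(F-\mu)$ is bounded by a power of $1/\e$ for
$|\alpha|\le N+1$. The proof of \eqref{equiv} uses only the part of the energy
that $\cE$ and $\cE_{tot}$ share. So the first assumption gives
$\cE+\int_0^t\cD\les\e^{-2\eta}$, hence \eqref{B1} if $\eta<\delta/2$. The second
assumption, \eqref{basic} and \eqref{M1} give \eqref{B2} once $c_0$ is small
compared with $c_1$. In the range $q<2$ of \cite{BK} we have
$\kappa,\e\le\kappa^{1/2}$, so the error in \eqref{main3} is $\kappa^{1/2}$ times
the integral of a polynomial in $\cE_{tot}$ and $\cD_{tot}$.
\end{remark}

\begin{remark}[Time derivatives]\label{R.time}
As in \cite{BK}, one may let $\p^\alpha$ contain at most one derivative
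$\p_0=\e^{\mathfrak n}\p_t$, $\mathfrak n\ge1$, in all functionals and
hypotheses. This set of indices is stable under the Leibniz rule, and we have
used the Sobolev inequality only in $x$. The bound \eqref{Moser} becomes
$\|\bar\nabla Z\|_\infty^{j-1}\|\nabla^{n-j}\bar\nabla Z\|_2$, with
$\bar\nabla=(\p_0,\nabla)$. By \eqref{mom} and the Sobolev inequality,
\[
\|\bar\nabla Z\|_\infty\les
\min\big(\cE^{1/2},\ \|\nabla W\|_\infty+\e\sqrt{\kappa\cD}\big),
\]
which is all that we used about $\|\nabla Z\|_\infty$. It also gives
$\int_0^t\|\bar\nabla W\|_\infty^2\les\Psi(t)$, as needed after \eqref{equiv}.
The estimates are otherwise unchanged. For the regularity of $\p_0f$, see the
end of the Appendix.
\end{remark}

\begin{remark}[The growth function]\label{R.Psi}
The proof in \cite{BK} also arrives at \eqref{lip}, and our $\Psi$ is what one
gets by squaring and integrating these bounds. The function printed there is
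\[
\Psi_{\rm BK}(t)=1+t(1+\|\nabla\fs_0\|_\infty)^2(1+\|\omega_0\|_{H^2})
\exp\big(e^{C(1+\|\omega_0\|_\infty)t}\big).
\]
When $u_3=0$ initially, $\Psi\le C\Psi_{\rm BK}$ if the constants may depend on
$\|\omega_0\|_{H^2}$. With constants independent of the data, the bound
$\int_0^t\cD_{tot}\le Ce^{C\Psi_{\rm BK}(t)}(\cE_{tot}(0)+\e t)$ fails, as the
following example with $N=4$ shows.

Let $u^*=\varphi(|x|^2)x^\perp\in C_c^\infty$, with $\varphi(z)=1+z$ near $0$.
This is a steady Euler flow. Take $\bar u=0$, $g_0=0$ and
$W_0=(0,\lambda u^*,0,0)$, and let $\e\to0$ with $\lambda\ge1$ fixed. Apply
Theorem \ref{T.main} with $N=8$, together with \eqref{zeta} and Proposition
\ref{P.comp} below. By interpolation, $W\to W_0$ in $L^4(0,1;W^{4,\infty})$. By
\eqref{main4}, $\e^{-1}\p^\alpha g\to0$ for $\alpha=(5,0)$. Hence
$\e^{-2}(I-\mathbf P)\p^\alpha F$ converges locally in $x$ to
\[
\frac{\lambda^2}2\sum_{k=1}^4\binom5k\p_1^ku^*\otimes\p_1^{5-k}u^*:
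\Big(v\otimes v-\frac{|v|^2}3I\Big)\mu .
\]
This is not zero, since $u_2^*(x_1,0)=x_1+x_1^3$ near the origin. Thus
$\liminf_{\e\to0}\int_0^{1/\lambda}\cD_{tot}\ge c\lambda^3$, whereas
$\cE_{tot}(0)\les\lambda^2$ and $\Psi_{\rm BK}(1/\lambda)\les1$. For large
$\lambda$ the bound is violated.
\end{remark}

\section{Convergence}\label{S.conv}

No Euler solution has been used so far. To identify the limit quickly, we compare
the solution of Theorem \ref{T.main}(b) with the classical Euler flow that has
the same $\e$-dependent data. The passage to rough limits is then a known
statement about the Euler equations.

Let $\hat u_0$ be either $\PP u_0$ or the projected momentum
$\PP(e^{\e\rho_0}u_0)$. The two differ by $O(\e\ell_\e)$ in $H^N$. Let
$(\hat u,\hat\fs)$ be the global classical solution of \eqref{Euler} with data
$(\hat u_0,\fs_0)$ \cite[Chapter 3]{MB}, and let $\hat\omega$ be its vorticity.

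\begin{proposition}\label{P.comp}
For admissible data, $\|a\|_{L^4(0,T_\e;W^{2,\infty})}\le\e^{1/4-o(1)}$ and
\[
\sup_{t\le T_\e}\|(\PP u-\hat u,\ \omega-\hat\omega,\ \fs-\hat\fs)\|_{L^2\cap L^\infty}
\le\e^{-o(1)}(\e^{1/4}+\kappa^{1/2}).
\]
\end{proposition}

\begin{proof}
We may now use \eqref{zeta} with $A=\e^{-o(1)}$. The difference $d=w-\hat u$
solves $\p_td+\PP(\hat u\cdot\nabla d+d\cdot\nabla w)=\PP\Pi$. By \eqref{lip},
$\|d(t)\|_2\le e^{t\Lambda(t)}(\|d(0)\|_2+\int_0^t\zeta)$, which has the stated
size. Next,
\[
(\p_t+\hat u\cdot\nabla)(\omega-\hat\omega)=\Pi_\omega-d\cdot\nabla\omega,
\qquad\|\nabla\omega\|_\infty\les\cE^{1/2}\le\e^{-o(1)} .
\]
So for $2\le r\le\infty$ the stated bound for $d$ in $L^r$ implies the same bound
for $\omega-\hat\omega$, and likewise for $\fs-\hat\fs$. Apply this with
$r=2,4,\infty$ in turn, using
$\|d\|_4\les\|d\|_2+\|\omega-\hat\omega\|_2$ and
$\|d\|_\infty\les\|d\|_4+\|\omega-\hat\omega\|_4$.
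\end{proof}

We quote two results on a sequence $(u_n,\omega_n)$ of classical planar Euler
flows on $[0,T]$.
\begin{itemize}
\item \cite[Section 5]{BBC}. If $\omega_n(0)$ converges in $L^1$, then along a
subsequence $u_n\to u^E$ in $C([0,T];L^1_{loc})$. The flow maps converge locally
in measure, uniformly in time, to the measure-preserving regular Lagrangian flow
of $u^E$. The limit is a Lagrangian, hence renormalized, solution.
\item \cite{De}, \cite[Chapter 11]{MB}. If $u_n$ is bounded in
$L^\infty(0,T;L^2_{loc})$ and $\omega_n\ge0$ is bounded in $L^\infty(0,T;L^1)$,
then every weak limit of $u_n$ is a weak solution.
\end{itemize}

\begin{corollary}
Assume \eqref{ABC} and \eqref{ME}, and let $\fs_0$ converge in $L^2$ as
$\e\to0$. Fix $T>0$. The following hold along a subsequence.
\begin{itemize}
\item[(P)] Let $\hat u_0=\PP u_0$, and let $\omega_0$ converge in $L^1\cap L^p$,
$1\le p<\infty$. Then $\PP u\to u^E$ in $C([0,T];L^r_{loc})$ for $r<2$,
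$\fs\to\fs^E$ in $C([0,T];L^2)$, and $\hat\omega\to\omega^E$ in $C([0,T];L^p)$,
while $\omega-\hat\omega\to0$ in $L^2\cap L^\infty$. The limit is a renormalized
solution of \eqref{Euler}. If $p>1$ one may take $r=2$, and if also $\bar u=0$
then $\|u^E(t)\|_2$ is constant.
\item[(R)] For either choice of $\hat u_0$, let $\hat\omega_0\ge0$ be bounded in
$L^1$ and converge weakly-$*$ to a measure. Then $\PP u\to u^E$ in
$C([0,T];L^r_{loc})$ for $r<2$, and $\fs\rightharpoonup\fs^E$ weakly-$*$ in
$L^\infty(0,T;L^2)$. The limit is a weak solution of \eqref{Euler}.
\end{itemize}
\end{corollary}

\begin{proof}
By Proposition \ref{P.comp} it suffices to treat $(\hat u,\hat\fs)$. Since
$\bar u$ is steady,
$\|\hat u(t)-\bar u\|_2\le e^{Ct}\|\hat u_0-\bar u\|_2\les_T1$. Hence
$\p_t\hat u$ is bounded in $H^{-3}$. The Biot--Savart operator is compact from
$L^1$ to $L^1_{loc}$. By the Arzel\`a--Ascoli theorem and interpolation, $\hat u$
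is precompact in $C([0,T];L^r_{loc})$ for $r<2$.

(P) Suppose that measure-preserving maps $X_n$ converge locally in measure to a
measure-preserving map $X$. Then $\phi\circ X_n\to\phi\circ X$ in $L^p$ for every
$\phi\in L^p$: for $\phi\in C_c$ there is local convergence in measure with
equal norms, and the general case follows by density. Applied to the backward
flows at times $t_n\to t$, this gives the convergence of $\hat\omega$ and
$\hat\fs$. For $p>1$ the Hardy--Littlewood--Sobolev inequality allows $r=2$.

Let $p>1$ and $\bar u=0$, and put $z=\hat u(t)-\hat u_0$. By the equation, its
Fourier transform is $O(t|\xi|)$. Its curl converges in
$L^{\min(p,2)}\subset H^{-1}$. So $z$ converges strongly in $L^2$, while
$\hat u_0$ converges weakly. The energy identity
$\|z\|_2^2+2\int z\cdot\hat u_0=0$ therefore passes to the limit.

(R) The velocity is covered by Delort's theorem. Each $\hat\fs(t)$ is a
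rearrangement of $\fs_0$, so the functions $|\hat\fs(t)|^2$ are uniformly
integrable. Hence $(\hat u-u^E)\hat\fs\to0$ in $L^1_{loc}$, and the transport
equation passes to the weak limit.
\end{proof}

\appendix
\section{Local existence and positivity}

\begin{lemma}\label{L.local}
There are constants $c_2,\tau_0>0$, independent of $\e$, with the following
property. If $\e\|f(0)\|_*\le c_2$, then \eqref{feq} has a unique strong solution
on $[0,\tau]$, where $\tau=\tau_0\e^2\kappa$. If $F_0\ge0$, then $F\ge0$.
\end{lemma}

\begin{proof}
Let $[f]^2=\sup_{[0,\tau]}\|f\|_*^2+(\e^2\kappa)^{-1}\int_0^\tau\|f\|_{*,\nu}^2$.
The solution of the damped transport equation
$\e^2\kappa\cT\phi+\nu[\tmu]\phi=\Sigma$ satisfies
\[
[\phi]^2\les\|\phi(0)\|_*^2+(\e^2\kappa)^{-1}\int_0^\tau\|\vv^{-1/2}\Sigma\|_*^2 .
\]
Take $\phi(0)=f(0)$ and
$\Sigma=2\cN(\tmu,f)+\nu[\tmu]f+\mathcal B(f)+\e\sigma$. By Lemma
\ref{L.classical} and \eqref{Bf},
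\[
[\phi]\le C_N\Big(\|f(0)\|_*+C\e+\big(\sqrt{\tau_0}+c_0+C\e+\e[f]\big)[f]\Big),
\]
and differences obey the corresponding bound by bilinearity. For small
$\tau_0,c_0,c_2$, the map $f\mapsto\phi$ is a contraction of the ball
$\e[f]\le4C_Nc_2$. Every strong solution lies in this ball on a short time
interval, which gives uniqueness.

For positivity, write $F=F_+-F_-$. Then $F_-\le|F-\cM(\e\bar W)|$, so that
$\|F_-\|_\tmu$ is bounded and $\|F_-\|_{\tmu,\nu}\in L^2_t$. Since
$\sup_x|F-\tmu|_\tmu$ is small, $\nu[F]\gtrsim\vv$. Moreover
\[
\cN^+(F,F)\ge-2\cN^+(F_+,F_-)\ge-2\cN^+\big(\tmu+|F-\tmu|,\,F_-\big).
\]
Test \eqref{BE} with $-F_-/\tmu$. Lemma \ref{L.classical} and Young's inequality
give
\[
\e^2\kappa\frac d{dt}\|F_-\|_\tmu^2
\les\Big(1+\sup_x|F-\tmu|_{\tmu,\nu}^2\Big)\|F_-\|_\tmu^2 .
\]
The coefficient is integrable in time, so $F_-=0$.
\end{proof}

In the setting of Remark \ref{R.time}, the same contraction solves the
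linearization of \eqref{feq} about $f$, with $N$ spatial derivatives and datum
$\p_0f(0)$. It does so, with uniqueness, for both parameters $c_0$ and $c_0/2$.
By \eqref{feq}, $\p_0f$ is a solution in the class defined by $c_0/2$. It
therefore belongs to the class defined by $c_0$.

\end{document}
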